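# Optimal finite-time operation of the quantum thermochemical engine with a one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best finite-time performance of the interaction-driven thermochemical Otto engine whose working fluid is a harmonically trapped one-dimensional (1D) Bose gas. Starting from the many-body Schrödinger equation at non-zero temperature, we optimize over all repulsive interaction protocols. In the quasicondensate limit we obtain the maximal work, power and efficiency explicitly, for every duration of the work strokes. Quasistatic performance is reachable if and only if each stroke lasts at least $\omega^{-1}\arccos[(g_c/g_h)^{1/3}]$, where $\omega$ is the trap frequency and $g_h/g_c$ is the compression ratio. For shorter strokes, no amount of chemical work closes the gap. In the same limit we prove the numerical observation that the zero-temperature adiabatic engine bounds the finite-temperature one, and we find the exact thermal loss. Finally, we give an optimal bound on the work of the expansion stroke that holds at every coupling, temperature and atom number.

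**Keywords:** quantum thermodynamics, thermochemical engines, Otto cycle, quasicondensate, optimal control, speed limits

## I. Introduction

In an ultracold gas the interaction strength can serve as a piston. Combining interaction strokes with particle exchange gives an Otto engine that runs on chemical work [1–4]. Fast strokes raise its power, but they also excite the gas and lower its efficiency.

For a 1D condensate at zero temperature, Keller *et al.* [2] found the adiabatic efficiency $1-(g_c/g_h)^{2/3}$ and a polynomial shortcut to adiabaticity. At short times their shortcut requires attractive interactions, which eventually destabilize the gas. Nautiyal [4] simulated the repulsive engine at finite temperature with linear ramps. Those simulations indicated that the zero-temperature adiabatic engine is an upper bound. They also suggested that a sudden quench comes close to this bound when enough atoms are exchanged.

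Further work has followed two routes. Watson and Kheruntsyan [5] derived general formulas and efficiency bounds for sudden quenches. Wandhammer *et al.* [6] optimized finite-time strokes for a chosen cost functional, within a Gaussian ansatz for the Gross–Pitaevskii equation. Minimum-time problems have also been solved for reduced width equations, with control of the trap [7,8] or of the nonlinearity of a bright soliton [9]. To our knowledge, the best performance of the many-body engine at a given stroke duration has not been determined.

This work solves that problem for repulsive driving. We prove a bound that covers every protocol, including those that heat the gas or destroy its parabolic profile, and we construct protocols that attain it. No ansatz or $c$-field approximation is used.

Several ingredients are borrowed:

- The Thomas–Fermi scaling equation is known from mean-field theory [2,10].
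- Combining free flight with a kick is the idea behind delta-kick cooling [8].
- The proofs use modulated energies [11], convex virial weights [12], the lens transformation [13] and localization into cells [14].
- The separation of core and thermal cloud by their length scales follows an equilibrium argument for 3D gases [15].

Section II defines the cycle. Section III states and discusses the results, and Section IV concludes. The proofs are in the appendices.

## II. The thermochemical Otto cycle

### A. The model

The working fluid has the Hamiltonian

$$
\hat H_g=\int dx\,\hat\Psi^\dagger\Big[-\frac{\hbar^2}{2m}\partial_x^2+\frac12m\omega^2x^2+\frac g2\hat\Psi^\dagger\hat\Psi\Big]\hat\Psi ,\tag{1}
$$

with $\omega$ fixed. The cycle runs between couplings $0<g_c<g_h$, and each work stroke lasts $t_{\rm w}>0$. We write

$$
r=g_c/g_h,\qquad \tau=\omega t_{\rm w}.
$$

A *protocol* is any piecewise smooth function $g(t)\ge0$ joining the two couplings. It may have finitely many jumps, including at the endpoints. Its amplitude and speed are unrestricted.

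### B. Strokes and figures of merit

1. **Compression, D→A.** The gas starts in the grand-canonical state with parameters $(g_c,\mu_c,T_c)$. It evolves unitarily under a protocol ending at $g_h$.
2. **Hot thermalization, A→B.** The gas relaxes to the grand-canonical state $(g_h,\mu_h,T_h)$.
3. **Expansion, B→C.** The gas evolves unitarily under a protocol ending at $g_c$.
4. **Cold thermalization, C→D.** The initial state is restored.

Let $E_{\mathbf A},\dots,E_{\mathbf D}$ be the mean energies. As in Ref. [4], the work output, efficiency and power are

$$
w=E_{\mathbf B}-E_{\mathbf C}-E_{\mathbf A}+E_{\mathbf D},\qquad
\eta=\frac{w}{E_{\mathbf B}-E_{\mathbf A}},\qquad P=\frac{w}{2t_{\rm w}} .\tag{2}
$$

The cycle is an engine when $w>0$.

### C. The quasicondensate limit

For $i=c,h$, define the Thomas–Fermi radius, atom number and energy, together with a thermal energy:

$$
R_i=\sqrt{\frac{2\mu_i}{m\omega^2}},\quad N_i=\frac{4\mu_iR_i}{3g_i},\quad
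\mathcal E_i=\frac35N_i\mu_i,\quad U_i=\frac{\pi^2(k_BT_i)^2}{6\hbar\omega}.\tag{3}
$$

These definitions give $\mathcal E_c/\mathcal E_h=r^{2/3}(N_c/N_h)^{5/3}$. By the *quasicondensate limit* we mean any sequence of parameters with

$$
\frac{\hbar\omega}{\mu_i}\to0,\qquad \gamma_i=\frac{mg_i^2}{\hbar^2\mu_i}\to0,\qquad \frac{U_i}{\mathcal E_i}\ \text{bounded},\tag{4}
$$

at fixed $r$, $N_h/N_c$ and $\tau$. No relation between the two small parameters is assumed. The thermal energy may be comparable to the interaction energy. Appendix B shows that the mean atom number is $N_i[1+o(1)]$.

The cold state simulated in Ref. [4] has $\hbar\omega/\mu_c\simeq0.017$, $\gamma_c\simeq0.003$ and $U_c/\mathcal E_c\simeq0.16$.

## III. Results and discussion

### A. Quantities for benchmarking the engine

The zero-temperature adiabatic engine [2] has

$$
\eta_0=1-r^{2/3},\qquad w_0=\eta_0\,(\mathcal E_h-r^{-2/3}\mathcal E_c).\tag{5}
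$$

To describe finite times, put

$$
\tau_*=\arccos r^{1/3},\qquad \bar\tau=\min(\tau,\tau_*),\tag{6}
$$

and define

$$
F_{\rm exp}=\frac13\Big[\cos^2\bar\tau+\frac{2r}{\cos\bar\tau}\Big],\qquad
F_{\rm com}=\frac13\Big[1+u^2+\frac{2}{r(\cos\bar\tau+u\sin\bar\tau)}\Big].\tag{7}
$$

Here $u$ is the unique positive root of

$$
r\,u\,(\cos\bar\tau+u\sin\bar\tau)^2=\sin\bar\tau .\tag{8}
$$

As Appendix D shows, $F_{\rm exp}\ge r^{2/3}$ and $F_{\rm com}\ge r^{-2/3}$. Each is an equality precisely when $\tau\ge\tau_*$.

### B. Optimal trade-off between efficiency and power

**Theorem 1.** *In the quasicondensate limit, up to errors $o(\mathcal E_h)$,*

$$
\begin{aligned}
E_{\mathbf B}&=\mathcal E_h+U_h, &\qquad \inf E_{\mathbf C}&=F_{\rm exp}\,\mathcal E_h+U_h,\\
E_{\mathbf D}&=\mathcal E_c+U_c, & \inf E_{\mathbf A}&=F_{\rm com}\,\mathcal E_c+U_c .
\end{aligned}\tag{9}
$$

*The infima run over all protocols and are taken before the limit. Hence $\sup w=w_*+o(\mathcal E_h)$, where*

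$$
w_*=(1-F_{\rm exp})\,\mathcal E_h-(F_{\rm com}-1)\,\mathcal E_c .\tag{10}
$$

*If $N_h>N_c$, $T_h\ge T_c$ and $w_*>0$, the supremum of $\eta$ over all engine cycles is $\eta_*+o(1)$, where*

$$
\eta_*=\frac{w_*}{\mathcal E_h-F_{\rm com}\,\mathcal E_c+U_h-U_c}.\tag{11}
$$

*The same protocols approach both suprema.*

At fixed duration, power and efficiency are therefore maximized together. The whole trade-off is contained in the curve $\tau\mapsto(\omega w_*/2\tau,\ \eta_*)$.

The mechanism is that repulsion can only push atoms outward. The core of the gas cannot shrink faster than it would by falling freely in the trap. It also cannot stop expanding faster than the trap alone would stop it. A frictionless stroke must change the radius by the factor $r^{\pm1/3}$ and end at rest, which takes at least $\tau_*$.

The table evaluates Eqs. (7)–(11) for values used in Ref. [4]: $g_h/g_c=1.8$, $N_c=2235$, $N_h=3235$ and $T_h=T_c$.

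| $\omega t_{\rm w}$ | $F_{\rm exp}$ | $F_{\rm com}$ | $w_*/w_0$ | $\eta_*$ |
|---|---|---|---|---|
| $\to0$ | 0.704 | 1.533 | 0.68 | 0.231 |
| 0.3 | 0.692 | 1.503 | 0.83 | 0.276 |
| 0.5 | 0.679 | 1.483 | 0.97 | 0.316 |
| $\ge\tau_*\simeq0.606$ | 0.676 | 1.480 | 1 | 0.324 |

The linear ramps of Ref. [4] were reported to saturate at $\omega t_{\rm w}\simeq10$, about sixteen times $\tau_*$.

### C. Protocols that reach the optimum

The next result extends the mean-field scaling law to the thermal many-body gas. Time is measured in units of $1/\omega$.

**Theorem 2.** *Start from the equilibrium state $i\in\{c,h\}$. Let $g(t)=g_i\lambda(t)$, where $\lambda$ is a fixed piecewise smooth function bounded away from zero. Let $b$ solve*

$$
\ddot b+b=\lambda/b^2,\qquad b(0)=1,\quad\dot b(0)=0 .\tag{12}
$$

*Then, in the quasicondensate limit and uniformly on $[0,\tau]$,*

$$
\langle\hat H_{g(t)}\rangle=U_i+\frac{\mathcal E_i}{3}\Big(\dot b^2+b^2+\frac{2\lambda}{b}\Big)+o(\mathcal E_i).\tag{13}
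$$

The optimal expansion stroke makes $g$ very small and then stops the falling core with a short repulsive pulse. The optimal compression stroke applies the pulse first and then lets the core coast.

Large pulses are not needed for quasistatic performance. For the expansion, choose $0<\lambda_1<r$ and $\lambda_2>1$, and put $b_f=r^{1/3}$. The orbit of Eq. (12) through $(b,\dot b)=(1,0)$ at $\lambda_1$, and the orbit through $(b_f,0)$ at $\lambda_2$, have squared speeds

$$
v_1^2=1-b^2+2\lambda_1(1-1/b),\qquad v_2^2=b_f^2-b^2+2\lambda_2(1/b_f-1/b).
$$

They cross at a single point $b_s\in(b_f,1)$. Hold $\lambda_1$ until $b=b_s$, hold $\lambda_2$ until $b=b_f$, and then set $\lambda=r$. The core ends at rest at its new equilibrium radius. The time-reversed $g(t)$ does the same for the compression stroke, whatever the atom numbers.

The duration is $\int_{b_f}^1db/\min(v_1,v_2)$, which decreases to $\tau_*$ as $\lambda_1\to0$ and $\lambda_2\to\infty$. Every $\tau>\tau_*$ thus admits a fixed optimal protocol with finite, positive couplings.

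For example, take $g_h/g_c=1.8$, $\lambda_1=1/4$ and $\lambda_2=2$. Then $b_s\simeq0.866$ and $b_f\simeq0.822$. On the two legs $|\ddot b|$ exceeds $0.53$ and $1.8$, respectively, so the stroke takes less than $0.94/\omega$.

For comparison, the polynomial shortcut of Ref. [2] has $\min\ddot b=-(10/\sqrt3)(1-b_f)/\tau^2$. It can remain repulsive only if this is at least $-1$, which requires $\tau>1.01$. At full efficiency, the optimal repulsive cycle therefore delivers more than 1.6 times its power.

### D. Effect of chemical work

Take $T_h=T_c$. Since $F_{\rm exp}F_{\rm com}\ge1$, the efficiency (11) is non-decreasing in $N_h/N_c$. It saturates at $1-F_{\rm exp}$, which lies strictly below $\eta_0$ whenever $\tau<\tau_*$. Exchanging more atoms reduces the weight of the compression losses, but cannot remove the expansion losses.

As $\tau\to0$ we recover the Thomas–Fermi case of the sudden-quench formulas [5]. Engine operation then requires $N_h/N_c>r^{-1/5}$, and the efficiency saturates at $\frac23(1-r)$. For $g_h/g_c=1.8$ this is $0.296$, against $\eta_0=0.324$. The saturation value is thus close to $\eta_0$, as seen in Ref. [4], but not equal to it.

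### E. The zero-temperature bound and the effect of temperature

For $N_h>N_c$ and $T_h\ge T_c$, Theorem 1 gives

$$
w\le w_0+o(\mathcal E_h),\qquad \eta\le\eta_0+o(1)
$$

for every engine cycle. This proves the bound observed in Ref. [4], in the limit (4) and for all repulsive protocols. For $\tau\ge\tau_*$ the thermal loss is

$$
\frac1{\eta_*}=\frac1{\eta_0}+\frac{\pi^2k_B^2\,(T_h^2-T_c^2)}{6\hbar\omega\,w_0}.\tag{14}
$$

At leading order the heat is stored in a wide, dilute cloud that the interaction cannot tap. The work is then independent of temperature, while the input energy grows with $T_h$. For $N_h=N_c$, no protocol yields work of order $\mathcal E_h$.

The condition $T_h\ge T_c$ cannot be dropped. By Theorem 2, the protocols of Sec. III C also have the efficiency (14) when $U_c-U_h$ is a small positive fraction of $w_0$. They then exceed $\eta_0$.

### F. Effect of the compression ratio

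Equations (5) and (6) combine to give

$$
\eta_0=\sin^2\tau_* .\tag{15}
$$

A quarter of the trap period thus suffices for every compression ratio. For $\tau\le\pi/2$, frictionless operation is possible exactly when $\eta_0\le\sin^2\tau$.

### G. A bound at arbitrary coupling and temperature

For the expansion stroke, the bound needs no limit.

**Theorem 3.** *For all couplings $g_h>g_c>0$, all reservoir parameters and all protocols,*

$$
E_{\mathbf C}\ge F_{\rm exp}E_{\mathbf B},\qquad w\le(1-F_{\rm exp})E_{\mathbf B}.\tag{16}
$$

*If $E_{\mathbf D}<F_{\rm exp}E_{\mathbf B}$, every engine cycle obeys*

$$
\eta\le\frac{1-F_{\rm exp}}{1-E_{\mathbf D}/E_{\mathbf B}} .\tag{17}
$$

*For given $r$ and $\tau$, the constant $F_{\rm exp}$ in Eq. (16) cannot be increased.*

This covers few-atom systems, non-degenerate gases and the Tonks–Girardeau regime, all of which lie outside the $c$-field description.

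## IV. Conclusions

We have found the optimal work, power and efficiency of the repulsive thermochemical engine at every stroke duration, in the quasicondensate limit. Quasistatic performance sets in at the sharp time $\omega^{-1}\arccos(g_c/g_h)^{1/3}$. For any longer stroke, two plateaus of finite coupling achieve it.

Theorems 1 and 2 are limit theorems, and we have not estimated their errors at finite size. These may be appreciable for the parameters of Ref. [4], where $k_BT_c\simeq1.5\mu_c$ and the cloud is not well separated from the core. That work quotes $\eta/\eta_0\simeq0.43$ for its fastest ramp. This is below the limiting value $0.71$ from our table, and we do not account for the difference.

As in Ref. [4], thermalization times and the cost of the control apparatus are left out. Attractive interactions [2] or a time-dependent trap can evade the speed limit. The optimal full cycle at strong coupling remains open.

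## Appendices

Appendix A collects the basic identities and inequalities, and Appendix B identifies the equilibrium states. Appendices C, D and E prove Theorems 2, 1 and 3, in that order.

## Appendix A: Conservation laws and static inequalities

### 1. Units and local densities

We treat one stroke and drop the index $i$. Set $m=\omega=R=k_B=1$. Then $\mu=1/2$ and $g(t)=2\lambda(t)/3N$, and Planck's constant becomes $\varepsilon=\hbar\omega/2\mu$. The limit (4) reads

$$
\varepsilon\to0,\qquad \zeta=\frac1{N\varepsilon}=\sqrt{9\gamma/8}\to0,\qquad
\vartheta=\frac{3U}{\mathcal E}=\frac{5\pi^2}{3}\zeta T^2\ \text{bounded}.
$$

Write $h_0=(-\varepsilon^2\partial_x^2+x^2)/2$, and define

$$
n=\frac{\langle\hat\Psi^\dagger\hat\Psi\rangle}{N},\quad
j=\frac{\varepsilon\,{\rm Im}\langle\hat\Psi^\dagger\partial_x\hat\Psi\rangle}{N},\quad
k=\frac{\varepsilon^2\langle\partial_x\hat\Psi^\dagger\partial_x\hat\Psi\rangle}{2N},\quad
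q=\frac{\langle\hat\Psi^{\dagger2}\hat\Psi^2\rangle}{N^2}.
$$

For every real $v$, the expectation of a square gives

$$
2k-2vj+v^2n\ge0 .\tag{A1}
$$

With $S$ the von Neumann entropy, the scaled number, energy and entropy are

$$
\nu=\int n,\qquad e=\frac{3\langle\hat H\rangle}{\mathcal E}=\int\Big(10k+5x^2n+\frac{10}3\lambda q\Big),\qquad
\sigma=\frac S\pi\sqrt{\frac{15\varepsilon}{N}} .
$$

A work stroke conserves $\nu$ and $\sigma$, and $\dot e=\frac{10}{3}\dot\lambda\int q$. For smooth $G(x)$ whose derivatives of order two and higher are bounded,

$$
\frac d{dt}\int Gn=\int G'j,\qquad
\frac d{dt}\int G'j=\int\Big[G''\Big(2k+\frac\lambda3q\Big)-xG'n-\frac{\varepsilon^2}4G''''n\Big].\tag{A2}
$$

These standard laws remain valid for contact interactions, as follows. In each number sector the Hamiltonians share the form domain $\mathcal Q=\{\psi\in H^1:|x|\psi\in L^2\}$. For a smooth family of such forms, the solution is continuous in $\mathcal Q$ and continuously differentiable in its dual [16]. The first law follows by testing the Schrödinger equation with cut-off versions of $G$.

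For the second law, let the unitary $\mathcal T_s$ move all atoms along the flow $\Phi_s$ of $G'$. It acts continuously on $\mathcal Q$. In $H^{(s)}=\mathcal T_s^\dagger H\mathcal T_s$ it makes the replacements

$$
x_i^2\to\Phi_s(x_i)^2,\qquad \delta(x_i-x_l)\to\frac{\delta(x_i-x_l)}{\Phi_s'(x_i)},\qquad
\partial_i\to\frac{1}{\Phi_s'}\Big(\partial_i-\frac{\Phi_s''}{2\Phi_s'}\Big).
$$

Hence $H^{(s)}$ is norm-differentiable in $s$ as a form on $\mathcal Q$. Integrate the identity

$$
i\varepsilon\,\partial_t\langle\psi,\mathcal T_s\psi\rangle=\langle\mathcal T_{-s}\psi,(H-H^{(s)})\psi\rangle
$$

in time, divide by $s$, and let $s\to0$. This gives the second law.

In the $p$-atom sector, $\langle\sum_{i<l}\delta(x_i-x_l)\rangle\le Cp^{3/2}\langle H\rangle^{1/2}$ at fixed system parameters. For a given protocol the energy therefore stays below $C(\langle H\rangle_{t=0}+p^3)$. This bound is summable in a Gibbs state (Appendix B), so the laws extend to Fock space.

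### 2. A lower bound on the pair density

For any interval $I$ of length $\ell$, any $f\ge0$ and any $\beta>0$,

$$
\Big(2f-\frac1{N\ell}\Big)\int_In-f^2\ell\le(1+\beta)\int_Iq+4f\,(1+\beta^{-1})\frac{\ell^2}{\varepsilon^2}\int_Ik .\tag{A3}
$$

To prove this, note that every $\phi\in H^1(I)$ and $y\in I$ satisfy

$$
\frac1\ell\int_I|\phi|^2\le(1+\beta)|\phi(y)|^2+(1+\beta^{-1})\,\ell\int_I|\phi'|^2 .
$$

Restrict the many-body wave function to the region where $p$ specified atoms lie in $I$ and all others lie outside. Apply the inequality in the variable $x_i$ with $y=x_l$, and sum over ordered pairs of those atoms. On this region,

$$
\frac{p(p-1)}{\ell}\|\psi\|^2\le(1+\beta)\sum_{i\ne l}\langle\delta(x_i-x_l)\rangle+(1+\beta^{-1})\,\ell\,p\sum_i\|\partial_i\psi\|^2 .
$$

Put $\bar p=fN\ell$ and multiply by $\kappa=\min(1,2\bar p/p)$, with $\kappa=1$ for $p=0$. This weight satisfies

$$
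\kappa\le1,\qquad \kappa p\le2\bar p,\qquad \kappa\,p(p-1)\ge2\bar pp-\bar p^2-p .
$$

Summing over regions and sectors, averaging over the state and dividing by $N^2$ gives Eq. (A3).

Unless stated otherwise we take $\ell=\varepsilon\sqrt\zeta$ and $\beta=\sqrt\zeta$. Then $1/N\ell$ and $(1+\beta^{-1})\ell^2/\varepsilon^2$ are both $O(\sqrt\zeta)$.

### 3. Entropy forces energy into the outer cloud

Let $L=\zeta^{-1/20}$, which tends to infinity. For small $\varepsilon$ and $\zeta$, every state satisfies

$$
10\int_{|x|>L^2}\Big(k+\frac{x^2}2n\Big)+\frac{10}{L}\int(k+n)\ \ge\ \sigma^2-C\zeta^{1/8}\sigma^{3/2}.\tag{A4}
$$

To see this, let the one-body operator $h_1$ equal $h_0$ on $|x|>L^2$ and $(1-\varepsilon^2\partial_x^2/2)/L$ on $|x|<L^2$, with Neumann conditions at $\pm L^2$. The left side of Eq. (A4) is at least $(10/N)\langle\sum_ih_{1,i}\rangle$.

We count the eigenvalues of $h_1$ below $E$. Two Neumann cuts enlarge the form domain of $h_0$ by two dimensions, so the outer part has at most $E/\varepsilon+5/2$ of them. The inner part has at most $1+CL^{5/2}\sqrt E/\varepsilon$. All eigenvalues are at least $1/L$, so the additive constants can be absorbed. The total count obeys

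$$
\mathcal N(E)\le(E+CL^{5/2}\sqrt E)/\varepsilon .
$$

The Gibbs variational principle for free bosons at an auxiliary temperature $T'$ now gives

$$
\Big\langle\sum_ih_{1,i}\Big\rangle-T'S\ge-\int_0^\infty\frac{\mathcal N(E)\,dE}{\exp(E/T')-1}\ge-\frac{\pi^2T'^2}{6\varepsilon}-\frac{CL^{5/2}T'^{3/2}}{\varepsilon}.
$$

Choosing $T'$ so that $\frac{5\pi^2}{3}\zeta T'^2=\sigma^2$ yields Eq. (A4).

### 4. Moments of the core

Let $\chi_0$ be smooth and non-increasing, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. Put $\chi(x)=\chi_0(\ln|x|/\ln L)$. Define the convex function $\varphi$ by $\varphi''=\chi$ and $\varphi(0)=\varphi'(0)=0$. Then $\varphi=x^2/2$ for $|x|\le L$, and $|\chi''|\le C$.

Since $|\chi(sx)-\chi(x)|\le C|\ln s|/\ln L$, Taylor's formula gives

$$
a\,\varphi'(x/a)=x\chi(x)+o(1)|x|,\qquad a^2\varphi(x/a)=\tfrac12x^2\chi(x)+o(1)x^2 .\tag{A5}
$$

This holds uniformly in $x$ and for $a$ in compact subsets of $(0,\infty)$. Define the core moments

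$$
X=10\int\varphi n,\qquad Y=5\int\varphi'j,\qquad K=10\int\chi k,\qquad Q=\frac53\int\chi q,
$$

and the remainders

$$
\bar Q=\frac53\int(1-\chi)q,\qquad Z=e-K-X-2\lambda Q .
$$

**Lemma 1.** *Uniformly over states with bounded $e,\nu,\sigma$, and over $\alpha\in\mathbb R$ and $s,b>0$ in compact sets,*

$$
K-2\alpha Y+\alpha^2X\ge-o(1),\tag{A6}
$$

$$
2Q\ge s\Big(\frac{5\nu}b-\frac X{b^3}\Big)-\frac{2s^2}b-o(1),\tag{A7}
$$

$$
Z\ge\sigma^2+2\lambda\bar Q-o(1).\tag{A8}
$$

*Proof.* By Eq. (A1), both $\int|xj|$ and $\int x^2n$ are at most $Ce$. The errors in Eq. (A5) therefore contribute $o(1)$. Integrating Eq. (A1) against $5\chi$, with $v=\alpha x$, gives Eq. (A6).

For Eq. (A7), let $f(x)=\frac{3s}{4b}(1-x^2/b^2)_+$. Cover its support by adjacent cells of length $\ell$, and use Eq. (A3) with the maximum of $f$ on each cell. This gives

$$
\int\chi q\ge2\int fn-\int f^2-o(1).
$$

Now use $\int f^2=3s^2/5b$, and $f\ge\frac{3s}{4b}(1-2\varphi/b^2)$ for $L>b$.

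Finally, Eq. (A5) gives $Z=10\int(1-\chi)(k+x^2n/2)+2\lambda\bar Q+o(1)$. Equation (A8) then follows from Eq. (A4). ∎

## Appendix B: The equilibrium states

First keep $\varepsilon$ and $N$ fixed. Sum Eq. (A3) over a long interval, with $\beta=1$, small $\ell$ and large $f$, and bound the remaining atoms by the trap energy. This gives $\nu\le\delta e+C_\delta$ for every $\delta>0$. The partition function is therefore finite for all $\mu$ and $T$, and so are all moments of the energy and atom number.

**Lemma 2.** *In the Gibbs state, $Y=0$. In the quasicondensate limit, $\nu,X,Q\to1$ and $K,\bar Q\to0$, while $\sigma^2$ and $Z$ equal $\vartheta+o(1)$. In particular, $e=3+\vartheta+o(1)$.*

*Proof.* Time-reversal symmetry gives $Y=0$. The Gibbs state minimizes the scaled grand potential

$$
\Omega=e-5\nu-2\sigma\sqrt\vartheta .
$$

*Upper bound.* Take the thermal state of free bosons with one-body Hamiltonian $h_0+1$, and call its density $Nn_T$. Displace the field by $\sqrt N\phi$, with real $\phi\in C_c^\infty$. This leaves the entropy unchanged. By Wick's theorem, $q=\phi^4+4\phi^2n_T+2n_T^2$.

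Expand the Bose distribution in powers of $\exp[-(h_0+1)/T]$. The heat kernel of $h_0$ is bounded by the free one, and ${\rm tr}\exp(-lh_0/T)\le T/l\varepsilon$. Hence

$$
\sup n_T\le\zeta T/\sqrt2,\qquad \int n_T\le\zeta T\ln(1+T).
$$

Both vanish, because $T=O(\zeta^{-1/2})$.

Since $h_0-\mu\le h_0+1$, the one-body and entropy terms of the thermal part contribute at most

$$
\frac{10T}{N}\sum_{l\ge0}\ln\Big(1-\exp\Big[-\frac{1+\varepsilon(l+1/2)}{T}\Big]\Big)\le-\vartheta+C\zeta T^{3/2}
$$

to $\Omega$. Here we compared the sum with an integral and used $-\ln[1-\exp(-y)]\le y^{-1/2}$. The last term is $O(\zeta^{1/4})$.

Take the limit, and then let $\phi^2$ tend to $\frac34(1-x^2)_+$. The displacement contributes $\int(5x^2\phi^2+\frac{10}3\phi^4-5\phi^2)\to-2$. Thus

$$
\Omega\le-2-\vartheta+o(1).\tag{B1}
$$

*Boundedness.* Sum Eq. (A3) with $f=10$ over $[-10,10]$, and use $\int_{|x|>10}n\le e/500$. This gives $\nu\le C+e/10$. Equation (A4) then gives $\sigma^2\le C(1+e)$. Hence $\Omega\ge e/2-C\sqrt{1+e}$, and Eq. (B1) shows that $e$, $\nu$ and $\sigma$ are bounded.

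*Identification.* We have the identity

$$
\Omega+2+\vartheta=K+(2Q+X-5\nu+2)+(Z-\sigma^2)+(\sigma-\sqrt\vartheta)^2 .
$$

By Lemma 1, each of the four terms is at least $-o(1)$. By Eq. (B1), all four tend to zero. Equation (A8) then gives $\bar Q\to0$.

At any limit point of $(\nu,X,Q)$, Eq. (A7) is an equality at $s=b=1$. Its right side is therefore stationary there in both $s$ and $b$. This gives $5\nu-X=4$ and $5\nu-3X=2$, so $\nu=X=Q=1$. ∎

## Appendix C: Proof of Theorem 2

Between jumps, $|\dot e|\le|\dot\lambda|e/\lambda$. Each jump multiplies $e$ by a bounded factor. Lemma 1 therefore applies uniformly in time, with $\nu=1+o(1)$ and $\sigma^2=\vartheta+o(1)$. Equations (A2) and (A5) give

$$
\dot X=2Y,\qquad \dot Y=K+\lambda Q-X+o(1),\qquad \dot e=2\dot\lambda(Q+\bar Q).\tag{C1}
$$

The solution $b$ of Eq. (12) stays in a compact subset of $(0,\infty)$, because $\dot b^2+b^2+2\lambda/b$ is bounded by the same argument. Put $\alpha=\dot b/b$, so that $\dot\alpha=\lambda/b^3-1-\alpha^2$. Define

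$$
D_1=K-2\alpha Y+\alpha^2X,\qquad D_2=2Q+X/b^3-3/b,
$$

and the modulated energy

$$
D=D_1+\lambda D_2+Z-\vartheta=e-\vartheta-2\alpha Y+\Big(\alpha^2+\frac\lambda{b^3}-1\Big)X-\frac{3\lambda}b .\tag{C2}
$$

By Lemma 1, each of $|D_1|$, $|D_2|$ and $\bar Q$ is at most $CD+o(1)$. By Lemma 2, $D=o(1)$ initially.

Differentiating Eq. (C2) with the help of Eq. (C1) gives

$$
\dot D=\dot\lambda\,(D_2+2\bar Q)-2\alpha D_1-\alpha\lambda D_2+o(1)\le CD+o(1).
$$

A jump $\Delta\lambda$ changes $D$ by $\Delta\lambda\,(D_2+2\bar Q)$. Gronwall's inequality therefore shows that $D$, $D_1$ and $D_2$ vanish uniformly on $[0,\tau]$.

Eliminating $K$ and $Q$ from Eq. (C1) leaves a linear system:

$$
\dot X=2Y,\qquad \dot Y=2\alpha Y-\Big(1+\alpha^2+\frac{\lambda}{2b^3}\Big)X+\frac{3\lambda}{2b}+o(1).
$$

Without the error term it is solved by $(b^2,b\dot b)$, which has the limiting initial data. Hence $X\to b^2$ and $Y\to b\dot b$. Inserting these limits in Eq. (C2) gives $e=\vartheta+\dot b^2+b^2+2\lambda/b+o(1)$, which is Eq. (13). ∎

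## Appendix D: Proof of Theorem 1

Lemma 2 gives $E_{\mathbf B}$ and $E_{\mathbf D}$. The final value of $\lambda$ is $\lambda_f=r$ for the expansion and $\lambda_f=1/r$ for the compression.

### 1. Energy of the final state

Consider any sequence of protocols, which may depend on the system parameters. For a lower bound we may pass to a subsequence on which $e(\tau)$ is bounded and the final moments converge.

Since $Q$ is bounded, Eq. (A7) excludes $X(\tau)\to0$. Write $X(\tau)\to b^2$ and $Y(\tau)\to bv$, with $b>0$. Lemma 1 with $\alpha=v/b$ and $s=1$ gives

$$
e(\tau)\ge\vartheta+v^2+b^2+2\lambda_f/b-o(1).\tag{D1}
$$

### 2. The speed limit

We claim that, for $0<\tau<\pi/2$,

$$
b\ge\cos\tau,\qquad b\cos\tau-v\sin\tau\le1 .\tag{D2}
$$

Define

$$
a(t)=\frac{\sin(\tau-t)+b\sin t}{\sin\tau},\qquad M(t)=10\,a\int\varphi(x/a)\,n\,dx .
$$

The function $a$ is positive on $[0,\tau]$ and satisfies $\ddot a=-a$. With $y=x/a$, Eq. (A2) gives the exact identity

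$$
\ddot M+M=\frac{10}{a}\int\chi(y)\Big[2k-2\dot ayj+\dot a^2y^2n+\frac\lambda3q\Big]dx-\frac{5\varepsilon^2}{2a^3}\int\chi''(y)\,n\,dx .\tag{D3}
$$

The bracket is non-negative, by Eq. (A1) and $\lambda\ge0$. Since $\nu$ is conserved, $\ddot M+M\ge-C\varepsilon^2$. This estimate does not involve the energy during the stroke, which is why it covers arbitrarily strong driving.

Both $M$ and $\dot M$ are continuous across jumps of $\lambda$. Integrating against $\sin(\tau-t)$ and against $\sin t$ gives

$$
\begin{aligned}
M(\tau)-M(0)\cos\tau-\dot M(0)\sin\tau&\ge-C\varepsilon^2,\\
M(0)-M(\tau)\cos\tau+\dot M(\tau)\sin\tau&\ge-C\varepsilon^2 .
\end{aligned}\tag{D4}
$$

At the two endpoints the energy is bounded. There, Eq. (A5) yields $M=X/a+o(1)$ and $\dot M=2Y/a-\dot aX/a^2+o(1)$. Hence

$$
M(0)\to1,\quad \dot M(0)\to\frac{\cos\tau-b}{\sin\tau},\quad
M(\tau)\to b,\quad \dot M(\tau)\to2v+\frac{1-b\cos\tau}{\sin\tau}.
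$$

Substitution in Eq. (D4) proves Eq. (D2).

### 3. Minimization

The function $v^2+b^2+2\lambda_f/b$ is strictly convex for $b>0$. Its unconstrained minimum is $3\lambda_f^{2/3}$, attained at $(b,v)=(\lambda_f^{1/3},0)$. For $\tau\ge\tau_*$, Eq. (8) gives $u=\tan\tau_*$, and this minimum equals $3F_{\rm exp}$ or $3F_{\rm com}$, respectively.

For $\tau<\tau_*$, Eq. (D2) excludes the unconstrained minimizer in both strokes. The constrained minimum is then strictly larger.

- For the expansion, it is attained at $(b,v)=(\cos\tau,0)$ and equals $3F_{\rm exp}$.
- For the compression, use only the second constraint in Eq. (D2). The minimum lies on its boundary, where $b=\cos\tau+u\sin\tau$, $v=u\cos\tau-\sin\tau$ and $b^2+v^2=1+u^2$. Stationarity in $u$ is Eq. (8), and the minimum equals $3F_{\rm com}$.

With Eq. (D1), this proves the lower bounds in Eq. (9).

### 4. Attainment

Waiting in the initial Gibbs state changes nothing, so we may assume $\tau\le\tau_*$. Fix a small $d>0$.

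For the expansion, set $\lambda=d$ until time $\tau-d$, then $\lambda=\sin\tau\cos^2\tau/d$ until time $\tau$, and finally $\lambda=r$. As $d\to0$, the solution of Eq. (12) follows $\cos t$, and the pulse adds $\sin\tau$ to its velocity. The endpoint tends to $(\cos\tau,0)$.

For the compression, set $\lambda=u/d$ until time $d$, then $\lambda=d$ until time $\tau$, and finally $\lambda=1/r$. As $d\to0$, the solution after the pulse tends to $\cos t+u\sin t$.

Both endpoints are the minimizers found above. Apply Theorem 2 at fixed $d$ and then let $d\to0$. This gives the matching upper bounds in Eq. (9), and hence Eq. (10).

### 5. Efficiency

We can write $\eta=w/(w+E_{\mathbf C}-E_{\mathbf D})$. For $N_h>N_c$ and $T_h\ge T_c$, Eq. (9) gives

$$
E_{\mathbf C}-E_{\mathbf D}\ge r^{2/3}\big[1-(N_c/N_h)^{5/3}\big]\mathcal E_h-o(\mathcal E_h)>0 .
$$

On engine cycles, $\eta$ therefore increases when either $E_{\mathbf A}$ or $E_{\mathbf C}$ decreases. The two strokes are chosen independently, so inserting both infima gives Eq. (11). ∎

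## Appendix E: Proof of Theorem 3

Split the energy as $E=E^{\rm kin}+E^{\rm trap}+E^{\rm int}$, and put $c=\cos\bar\tau\ge r^{1/3}$.

Stretch the final state **C** by the factor $1/c$. The result has the same entropy and mean atom number as the Gibbs state **B**. By the Gibbs variational principle, its energy at coupling $g_h$ is at least $E_{\mathbf B}$:

$$
c^2E^{\rm kin}_{\mathbf C}+c^{-2}E^{\rm trap}_{\mathbf C}+(c/r)E^{\rm int}_{\mathbf C}\ge E_{\mathbf B}.
$$

Multiplying by $r/c$ and using $rc\le1$, we find

$$
E_{\mathbf C}\ge\frac rcE_{\mathbf B}+\Big(1-\frac r{c^3}\Big)E^{\rm trap}_{\mathbf C}.\tag{E1}
$$

For $\tau\ge\tau_*$ this already reads $E_{\mathbf C}\ge r^{2/3}E_{\mathbf B}$.

For $\tau<\tau_*$, repeat the argument of Eq. (D3) with $\varphi=x^2/2$ and $b^2=E^{\rm trap}_{\mathbf C}/E^{\rm trap}_{\mathbf B}$. Now $\chi=1$, so every error term vanishes. The first line of Eq. (D4) gives $E^{\rm trap}_{\mathbf C}\ge c^2E^{\rm trap}_{\mathbf B}$ exactly.

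In the stationary state **B**, Eq. (A2) with $G=x^2/2$ is the virial theorem, $2E^{\rm trap}=2E^{\rm kin}+E^{\rm int}$. It implies $3E^{\rm trap}_{\mathbf B}=E_{\mathbf B}+E^{\rm kin}_{\mathbf B}\ge E_{\mathbf B}$. Inserting both facts in Eq. (E1) gives

$$
E_{\mathbf C}\ge\Big[\frac rc+\frac13\Big(c^2-\frac rc\Big)\Big]E_{\mathbf B}=F_{\rm exp}E_{\mathbf B}.
$$

The variational principle also gives $E_{\mathbf A}\ge\langle\hat H_{g_c}\rangle_{\mathbf A}\ge E_{\mathbf D}$, so $w\le(1-F_{\rm exp})E_{\mathbf B}$. Equation (17) follows from $\eta=w/(w+E_{\mathbf C}-E_{\mathbf D})$.

Finally, apply Theorem 1 with $U_h/\mathcal E_h\to0$ and then let $N_c/N_h\to0$. Both inequalities in Eq. (16) are approached, so the constant is optimal. ∎
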